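\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\MMA}{\textsc{Max-Min Allocation}}
\newcommand{\Serve}{\textsc{Serve}}
\newcommand{\aset}{\mathcal{A}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\eps}{\epsilon}

\title{On Allocating Goods Fairly by Recursive Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MMA, $n$ indivisible items are to be divided among $m$ agents with additive utilities, so that the smallest utility of an agent is as large as possible. Chakrabarty, Chuzhoy and Khanna proved that the problem has an $\tilde O(n^\eps)$-approximation in time $n^{O(1/\eps)}$ for all $\eps\ge 8\log\log n/\log n$. Their proof, like the later ones, applies randomized rounding to a large linear program.

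We give a short proof that needs nothing beyond shortest paths and bipartite matching. The linear program and its rounding are replaced by a recursive greedy procedure that doubles the price of an item whenever it is used, and whose analysis is a single induction. The algorithm is deterministic, and its approximation factor is $O(m^\eps+\log^3 n)$.
\end{abstract}

\section{Introduction}

An instance of \MMA{} consists of a set $\aset$ of $m$ agents, a set $I$ of $n$ items, and utilities $u_{A,i}\ge0$. We write $u_A(S)=\sum_{i\in S}u_{A,i}$. An \emph{allocation} $\Phi$ gives pairwise disjoint bundles $\Phi(A)\subseteq I$ to the agents, and its value is $\min_A u_A(\Phi(A))$. The largest possible value is denoted by $\opt$. We assume throughout that $\opt>0$, and hence that $m\le n$.

Bez\'akov\'a and Dani~\cite{BD} showed that approximating the problem within a factor below $2$ is NP-hard. Bansal and Sviridenko~\cite{BS} introduced its configuration LP, which Asadpour and Saberi~\cite{AS} rounded to within $\tilde O(\sqrt m)$. Chen et al.~\cite{CFHLZ} recently reached $O(\sqrt m)$, matching the integrality gap. Chakrabarty, Chuzhoy and Khanna~\cite{CCK} got around this gap: for every $\eps\ge8\log\log n/\log n$ they obtained an $\tilde O(n^\eps)$-approximation in time $n^{O(1/\eps)}$, and in particular an $O(\log^9n)$-approximation in quasi-polynomial time. The purpose of this paper is to give an elementary proof of their theorem.

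\subsection{Overview of Results and Techniques}

We prove the theorem in a slightly stronger form. Running times omit a factor polynomial in the length of the input.

\begin{theorem}\label{thm:main}
For every $0<\eps\le1$, possibly depending on $n$, \MMA{} has a deterministic $O(m^\eps+\log^3n)$-approximation algorithm with running time $n^{O(1/\eps)}$.
\end{theorem}

Since $m\le n$, the factor is $O(n^\eps)$ throughout the range $\eps\ge8\log\log n/\log n$. Taking $\eps=\log\log n/\log n$ gives an $O(\log^3n)$-approximation in time $n^{O(\log n/\log\log n)}$.

Call an item \emph{big} for an agent if it alone provides the utility we are aiming for. We maintain an allocation in which \emph{heavy} agents hold one big item, \emph{light} agents hold a bundle with utility to spare, and \emph{terminals} hold nothing. Each iteration halves the number of terminals.

The difficulty lies in assembling a new bundle. The items we want may belong to heavy agents, each of whom then needs another big item or a bundle of its own, and so on. We follow this description literally, by recursion, and allow an item to be used many times. Each use doubles its price, and a bundle always grows by the item with the best ratio of cost to utility, where the cost includes the recursive call. The main lemma says that a call costs no more than the current price of the items that the optimal solution uses for the same task. As a result the sum of all prices stays polynomial, so no item is used more than $O(\log n)$ times.

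Scaling down by $O(\log n)$ gives a fractional allocation, which we average with the old allocation and round. The remaining terminals then obtain big items along augmenting paths. Each path takes at most one item from the light agents, and a light agent becomes a terminal only if it loses at least two.

\subsection{Related Work}

The proof in~\cite{CCK} passes to canonical instances and then to a layered flow network. It solves an LP indexed by tuples of agents, and rounds it by a tree decomposition followed by level-by-level sampling. Conflicts are then removed using a spider decomposition theorem. Bateni, Charikar and Guruswami~\cite{BCG} independently used a similar LP for a special case. Bamas, Morell and Rohwedder~\cite{BMR} extended the theorem to submodular utilities, and simplified the reduction to the layered problem so that it uses only standard flow arguments. They still solve the layered problem by randomized rounding of a multi-level LP. Bamas, Li and Rohwedder~\cite{BLR} recover guarantees of this kind from a general result on dynamic programs with packing constraints, again proved by randomized rounding of a strong LP. The proof below has no canonical instances, layered network, LP relaxation or concentration bounds.

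Several of our ingredients are borrowed. The outer scheme is that of~\cite{CCK}: private items, the forest that the optimum defines with respect to them, almost feasible solutions, and the reduction of the number of terminals by combining old and new solutions. As in~\cite{BMR}, a single threshold separates big items from the others. Limiting the depth by ignoring the largest subtrees goes back to~\cite{BCG}; see also~\cite{BR}. Recursive greedy algorithms are known from directed Steiner tree~\cite{CCC} and orienteering~\cite{CP}. Exponential prices, together with the device of bounding a cost by a fraction of itself, come from online routing~\cite{AAFPW}. Lemma~\ref{lem:round} is the standard rounding of~\cite{ST,BD}. To our knowledge, the new part is Section~\ref{sec:greedy}, where recursive greedy with exponential prices does the work of the LP and its rounding.

\section{Preliminaries}\label{sec:prelim}

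We fix the parameters
\[
\ell=\lceil\log_2(n+1)\rceil,\qquad k=\max\{\lceil m^\eps\rceil,\,32\ell^3\},\qquad h=\lfloor1/\eps\rfloor+1 .
\]
Thus $2^\ell\ge n+1>m$ and $k^h>m$. Our approximation factor will be $20k$.

\subsection{Scaling the Utilities}

We assume that we know a number $M$ with $\opt/2\le M\le\opt$; this assumption is removed in Section~\ref{sec:final}. Replace each utility $u_{A,i}$ by $\min\{1,\,10k\,u_{A,i}/M\}$. From now on all utilities lie in $[0,1]$, and item $i$ is \emph{big} for $A$ if $u_{A,i}=1$. It suffices to give every agent utility at least $1$, since its original utility is then at least $M/(10k)\ge\opt/(20k)$.

For the analysis, take an optimal allocation of the original instance, and let each agent that has a big item keep just one such item. The bundles of the other agents are unaffected by the cap at $1$. We obtain an allocation $\Phi^*$ and a set $L^*\subseteq\aset$ such that
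\begin{itemize}
\item if $A\in L^*$, then $u_A(\Phi^*(A))\ge10k$, and
\item if $A\notin L^*$, then $\Phi^*(A)$ is a single item, which is big for $A$.
\end{itemize}

\subsection{Matchings and Fractional Allocations}

A \emph{matching} assigns distinct items to some of the agents, one each, so that every item is big for the agent receiving it. A set of agents is \emph{matchable} if some matching covers it. We use the basic property of augmenting paths.

\begin{fact}\label{fact:aug}
Let $X\subseteq\aset$. Any matching between $X$ and $I$ can be turned, in polynomial time, into a maximum matching between $X$ and $I$ in which all previously matched agents and items are still matched.
\end{fact}

A \emph{fractional allocation} is a vector $x\ge0$ with $\sum_Ax_{A,i}\le1$ for each item $i$. We write $u_A(x)=\sum_iu_{A,i}x_{A,i}$. We say that $x$ \emph{matches} $A$ if $\sum_ix_{A,i}=1$ and all items with $x_{A,i}>0$ are big for $A$.

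\begin{lemma}[\cite{ST,BD}]\label{lem:round}
Given a fractional allocation $x$, we can find in polynomial time an allocation in which every agent $A$ has utility at least $u_A(x)-1$, and every agent matched by $x$ receives a single item, which is big for it.
\end{lemma}

\begin{proof}
For each agent $A$, list the positive fractions $x_{A,i}$ in non-increasing order of $u_{A,i}$. Cut the list into consecutive groups of mass $1$ and a last, incomplete group of mass less than $1$, splitting fractions where necessary. Any $q$ complete groups, of any agents, have total mass $q$ and so involve at least $q$ items. By Hall's theorem we can choose a distinct item from every complete group, and we give it to the agent of that group. The item chosen from a group is worth at least as much as the whole next group. So an agent loses at most the worth of its first group, which is at most $1$. An agent matched by $x$ has exactly one complete group, and it consists of big items.
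\end{proof}

\section{Almost Feasible Solutions via Recursive Greedy}\label{sec:greedy}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:almost}
Let $P$ be any matching, and let $H$ be the set of agents it covers. In time $n^{O(h)}$ we can find a set $B\subseteq\aset$ and a fractional allocation $y$ such that:
\begin{enumerate}
\item[\rm(D1)] $\aset\setminus B$ is matchable;
\item[\rm(D2)] $y$ matches every agent of $H\setminus B$;
\item[\rm(D3)] $u_A(y)\ge k/(2\ell)$ for every $A\in B$.
\end{enumerate}
\end{theorem}

Such a solution is only almost feasible, because the matching in (D1) may need items that $y$ gives to $B$. That conflict is resolved in Section~\ref{sec:alg}.

\subsection{The Recursive Procedure}

If $i=P(A)$, we call $i$ the \emph{private item} of $A$, and $A$ the \emph{owner} of $i$. Let $G$ be the directed graph on the items with an edge $(i,i')$ whenever $i$ has an owner and $i'\ne i$ is big for that owner. Paths in $G$ are simple, and may consist of a single item. A path describes a way of freeing its first item: each owner along the way moves on to the next item.

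The algorithm keeps a list of paths, each \emph{bought for} some agent; repetitions are allowed. The \emph{price} of an item $i$ is $w(i)=2^t$, where $t$ is the number of paths in the list that contain $i$. For a set or path $S$ let $w(S)=\sum_{i\in S}w(i)$. The \emph{cost} of a sequence of purchases is the increase it causes in $w(I)$. Thus buying a path $p$ costs $w(p)$. Since purchases never lower a price,
\begin{equation}\label{eq:raise}
\text{purchases of total cost $c$ raise $w(S)$ by at most $c$, for every $S\subseteq I$.}
\end{equation}

\paragraph{Procedure $\Serve(A,j)$:} If $j=0$, fail. Otherwise set $S=\emptyset$, and repeat the following round until $u_A(S)\ge k$.
\begin{enumerate}
\item A \emph{move} is a pair of items $(i,i')$ such that $i\notin S$, $u_{A,i}>0$, and $G$ has a path from $i$ to $i'$. To execute it, buy for $A$ a cheapest such path; then, if $i'$ has an owner $A'$, call $\Serve(A',j-1)$. The move succeeds unless this call fails. Its cost includes the cost of the call.
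\item Execute every move on its own copy of the current list. If no move succeeds, fail.
\item Choose a successful move $(i,i')$ that minimizes its cost divided by $u_{A,i}$. Adopt its copy of the list, discard the other copies, and add $i$ to $S$.
\end{enumerate}

\subsection{The Cost of a Call}

Consider the directed graph on $\aset\cup I$ in which every agent $A$ points to the items of $\Phi^*(A)$, and every private item points to its owner. All in-degrees are at most $1$, and the agents outside $H$ have in-degree $0$. The vertices reachable from $\aset\setminus H$ therefore form a forest $F$, whose roots are the agents of $\aset\setminus H$. For a vertex $z$ of $F$, let $I_z$ be the set of items and $m_z$ the number of agents in the subtree of $z$, including $z$ itself. The forest is used only in the analysis.

\begin{lemma}\label{lem:cost}
Let $A\in L^*$ be a vertex of $F$ with $m_A<k^j$. If $\Serve(A,j)$ is called on any list, with prices $w_0$, then it succeeds and costs at most $w_0(I_A)$.
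\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ is vacuous, since $m_A\ge1$. Let $j\ge1$, and consider a round that starts with the set $S$ and prices $w$. Call a child $i\in\Phi^*(A)$ \emph{good} if $i\notin S$, $u_{A,i}>0$ and $m_i<k^{j-1}$. Fewer than $k$ children have $m_i\ge k^{j-1}$, each has utility at most $1$, and $u_A(S)<k$. Hence the good children have total utility at least $8k$.

We show that every good child $i$ has a successful move $(i,i')$ of cost at most $2w(I_i)$. Walk down $F$ from $i$, and stop at the first item $i'$ that has no owner or has an owner $A'\in L^*$. Every agent passed on the way lies outside $L^*$, so it has a single child, which is big for it. The items visited thus form a path $p$ from $i$ to $i'$ in $G$, and the path bought by the move $(i,i')$ has cost $c\le w(p)$. If $i'$ has no owner, we are done. Otherwise $m_{A'}\le m_i<k^{j-1}$, so by induction and~\eqref{eq:raise} the call $\Serve(A',j-1)$ succeeds and costs at most $w(I_{A'})+c$. Since $p$ and $I_{A'}$ are disjoint subsets of $I_i$, the move costs at most $2w(p)+w(I_{A'})\le2w(I_i)$.

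In particular no round fails, and the call succeeds. The sets $I_i$ of the good children are disjoint subsets of $I_A$, so the move chosen in this round has a ratio of cost to utility at most
\[
\frac{\sum_{i\text{ good}}2w(I_i)}{\sum_{i\text{ good}}u_{A,i}}\le\frac{w(I_A)}{4k}.
\]
Let $\Delta$ be the cost of the whole call. By~\eqref{eq:raise}, $w(I_A)\le w_0(I_A)+\Delta$ in every round. The final set $S$ has $u_A(S)<k+1\le2k$. Summing over the rounds gives
\[
\Delta\le2k\cdot\frac{w_0(I_A)+\Delta}{4k},
\]
that is, $\Delta\le w_0(I_A)$.
\end{proof}

We will apply the lemma to the agents provided by the next claim.

\begin{claim}\label{claim:top}
There is a set $B^*\subseteq L^*$ of vertices of $F$, with pairwise disjoint subtrees, such that $\aset\setminus B^*$ is matchable.
\end{claim}

\begin{proof}
Let $Z$ be the set of agents of $F$ that have no proper ancestor in $L^*$, and let $B^*=Z\cap L^*$. No agent of $B^*$ lies below another, so their subtrees are disjoint. Give each agent of $Z\setminus B^*$ its item in $\Phi^*$. Give each agent outside $Z$ its private item, which exists because $Z$ contains all the roots. If an item given to an agent of $Z\setminus B^*$ has an owner, then the owner is a grandchild of that agent, and so belongs to $Z$. Hence no item is given twice.
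\end{proof}

\subsection{Proof of Theorem~\ref{thm:almost}}\label{sec:proof}

\paragraph{Choosing the Set $B$:} We start from the empty list, so $w(I)=n$. At any time, let $B$ be the set of agents for which a path in the list was bought. Let $d(B)$ be the number of agents left uncovered by a maximum matching between $\aset\setminus B$ and $I$. Enlarging $B$ never increases $d(B)$. While $d(B)>0$, we perform the following step:
\begin{quote}
For every agent $A$ with $d(B\cup\{A\})<d(B)$, run $\Serve(A,h)$ on a copy of the list. Adopt the outcome of the cheapest successful call.
\end{quote}

Consider a step with $d(B)=d$. By Claim~\ref{claim:top} and Fact~\ref{fact:aug}, some maximum matching between $\aset\setminus B$ and $I$ covers $\aset\setminus(B\cup B^*)$. The $d$ agents it leaves uncovered all belong to $B^*$, and each of them is tried in this step. Their subtrees are disjoint, so one of them has $w(I_A)\le w(I)/d$. As $m_A\le m<k^h$, Lemma~\ref{lem:cost} shows that the step can be carried out, and that it multiplies $w(I)$ by at most $1+1/d$. The chosen agent joins $B$, so $d(B)$ strictly decreases. After at most $m$ steps we have $d(B)=0$, which is (D1), and
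\[
w(I)\le n\prod_{d=1}^m\Bigl(1+\frac1d\Bigr)=n(m+1)\le2^{2\ell}.
\]
Therefore \emph{every item lies on at most $2\ell$ paths of the list}.

\paragraph{Constructing $y$:} Only the purchases of successful calls remain in the list. Hence for every $A\in B$, the first items of the paths bought for $A$ have total utility at least $k$. For the same reason, if the last item of a path has an owner, then this owner is in $B$.

Call an item \emph{occupied} if it has an owner in $H\setminus B$. The last item of each path is unoccupied, so we can shorten each path to end at its first unoccupied item. Start with $y_{A,P(A)}=1$ for $A\in H\setminus B$, and all other entries $0$. For each shortened path $(i_0,\dots,i_r)$, bought for an agent $A$, give $A$ a further $1/(2\ell)$ of $i_0$. Also, for each $s<r$, let the owner of $i_s$ give up $1/(2\ell)$ of $i_s$ and receive $1/(2\ell)$ of $i_{s+1}$.

The total allocated amount of an occupied item remains $1$. Since an item lies on at most $2\ell$ paths, no owner gives up more than one unit of its private item, and at most one unit of each unoccupied item is allocated. So $y$ is a fractional allocation. The agents of $H\setminus B$ only exchange equal amounts of big items, which gives (D2). Each agent of $B$ receives $1/(2\ell)$ of the first item of each of its paths, which gives (D3).

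\paragraph{Running Time:} There are at most $m^2$ top-level calls. Each call has at most $n$ rounds of at most $n^2$ moves, and the recursion has depth $h$. So $n^{O(h)}$ moves are executed in total, counting the discarded ones. This also bounds the length of the list and the number of bits in a price. Apart from its recursive call, a move needs only a copy of the list and a shortest path computation. The total time is thus $n^{O(h)}$. \qed

\section{An $O(m^\eps+\log^3n)$-Approximation Algorithm}\label{sec:alg}

\subsection{The Algorithm}

A \emph{$v$-solution} is an allocation together with a partition of the agents into sets $H$, $L$ and $T$ of heavy agents, light agents and terminals. Each heavy agent holds a single item, which is big for it. Each light agent has utility at least $v$. Terminals hold nothing. The algorithm starts from the $4\ell$-solution in which all agents are terminals, and applies the next lemma $\ell$ times.

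\begin{lemma}\label{lem:halve}
Let $4\le v\le4\ell$. Given a $v$-solution with terminal set $T$, we can find in time $n^{O(h)}$ a $(v-3)$-solution with at most $|T|/2$ terminals.
\end{lemma}

\begin{proof}
Let $\Phi$ be the given allocation, viewed as a $0/1$ vector. Apply Theorem~\ref{thm:almost} to the matching held by $H$, obtaining $B$ and $y$, and form the fractional allocation
\[
x=\Bigl(1-\frac1v\Bigr)\Phi+\frac1v\,y .
\]
Both $\Phi$ and $y$ match every agent of $H\setminus B$, and hence so does $x$. Each $A\in L$ has $u_A(x)\ge v-1$. Each $A\in B$ has $u_A(x)\ge k/(2\ell v)\ge16\ell^2/v\ge v$. Lemma~\ref{lem:round} therefore yields a matching of $H\setminus B$ and bundles of utility at least $v-2$ for all agents of $L\cup B$, with no item used twice.

The other agents are those of $T\setminus B$. By (D1), the set $H'=(H\cup T)\setminus B$ is matchable. Using Fact~\ref{fact:aug}, we augment the matching of $H\setminus B$ to a matching of $H'$, and make $H'$ the new set of heavy agents. The previously matched items stay matched, so only $|T\setminus B|\le|T|$ further items are used. We remove these from the bundles of $L\cup B$. An agent that loses at most one item keeps utility at least $v-3$, and is light in the new solution. At most $|T|/2$ agents lose two or more items. They give up their bundles and become the new terminals.
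\end{proof}

\subsection{Approximation Factor and Running Time}\label{sec:final}

The lemma is applied with $v=4\ell,4\ell-3,\dots,\ell+3$. The result is an $\ell$-solution with at most $m/2^\ell<1$ terminals, so every agent has utility at least $1$. By Section~\ref{sec:prelim}, the approximation factor is $20k=O(m^\eps+\log^3n)$. The running time is $\ell\cdot n^{O(h)}=n^{O(1/\eps)}$.

It remains to find $M$. In the original instance, let $u$ be the utility of the best item held by the worst-off agent in an optimal allocation. Then $u\le\opt\le nu$, and $M=\lfloor\opt/u\rfloor\,u$ is a valid choice. We run the algorithm on each of the at most $mn^2$ positive numbers $s\cdot u_{A,i}$ with $s\in\{1,\dots,n\}$, and return the best allocation found. A run is abandoned if some step in Section~\ref{sec:proof} has no successful call or leaves $w(I)>n(m+1)$. This never happens for a valid $M$, and the time bound holds for every $M$. Theorem~\ref{thm:main} follows. \qed

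\end{document}
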